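# Legal Assignments Require the Law of Aggregate Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of school assignments is legal if its members do not block one another and jointly block every other assignment. Ehlers and Morrill (2020) proved that exactly one legal set exists when choice functions are substitutable and satisfy the law of aggregate demand. This paper proves a converse. Every path-independent choice function that violates the law yields, together with three single-seat schools, a problem with no legal set and a problem with two. Among path-independent choice functions, the law is thus equivalent to guaranteed existence, and also to guaranteed uniqueness. The same boundary governs computation. For every fixed path-independent choice function that violates the law, it is $\Sigma_2^p$-complete to decide whether a problem built from copies of it and single-seat schools has a legal set.

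## 1 Introduction

Stability lets any student whose priority is violated overturn an assignment, even if she could never obtain the seat she claims. Ehlers and Morrill (2020) propose to uphold her claim only if some legal assignment gives her that seat. This definition is circular, in the manner of von Neumann and Morgenstern (1944), so it is not obvious that it defines anything. Their main theorem shows that it does. If choice functions are substitutable and satisfy the law of aggregate demand (LAD), there is exactly one legal set. Under responsive priorities, its best member for students is the full-consent outcome of Kesten's (2010) efficiency-adjusted mechanism.

LAD says that a school never admits fewer students when more apply. It can fail when one applicant uses the resources of several, as a student with special needs might. Much of stable matching theory does without it: path independence alone delivers a student-optimal stable assignment. To my knowledge, it has remained open whether legality can do without it too, or at least with something weaker. This paper shows that it cannot.

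To see the difficulty, let school $h$ have two places, both of which are needed for its top-priority student $a$. Students $b$ and $c$ hold the single seats at $s_1$ and $s_2$, and would rather attend $h$. Student $a$ would rather attend $s_1$ or $s_2$. If the three trade, one seat is left over. Suppose that an unassigned student $d$ outranks $a$ at $s_1$, and an unassigned student $e$ outranks her at $s_2$. Giving the spare seat $s_1$ to $d$ makes her claim enforceable, which rules out placing $a$ at $s_1$ and $e$ at $s_2$. The reverse is equally true. Each outcome validates itself, so there are two legal sets. When $d$ and $e$ compete for both seats, there can be none.

The first main result (Theorem 1) shows that every violation of LAD has these consequences. A single path-independent school that violates LAD can destroy either existence or uniqueness, even when all other schools have one seat.

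One might still hope for a simple test of existence in a given market. The second main result (Theorem 2) shows that, for every fixed violation, the question is $\Sigma_2^p$-complete. Unless the polynomial hierarchy collapses, neither existence nor non-existence has short certificates. Deferred acceptance finds a stable assignment in the same markets in polynomial time.

Both results rest on a decomposition. When students agree on the order of several groups of schools, legal sets can be built one group at a time. A violation of LAD supplies small groups that copy a signal, choose between two signals, or react to a signal being impossible.

**Related literature.** In one-to-one markets, legal sets are the von Neumann–Morgenstern stable sets studied by Ehlers (2007) and Wako (2010). Ehlers and Morrill (2020) is the closest paper, and the sufficiency of LAD is their theorem. Describing a legal set by the student–school pairs it uses follows Wako (2010) and Faenza and Zhang (2022). Faenza, Stein and Wan (2022) obtain hardness results for stable sets in roommate problems, where stable matchings themselves may not exist.

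Hatfield and Milgrom (2005) show that LAD is needed for the rural hospitals theorem and for strategy-proofness. I follow them in reducing a violation to one student who displaces two. En and Faenza (2025) show that linear optimization over stable matchings is NP-hard under path independence alone. The use of single-seat schools as logic gates goes back to Mayr and Subramanian (1992). The masking device of Section 4 resembles the saturation technique of Eiter and Gottlob (1995).

Section 2 gives the definitions, and Section 3 states the characterization. Section 4 develops the decomposition, which Section 5 applies to complexity. Section 6 concludes, and the Appendix contains the proofs.

## 2 The model

### 2.1 Problems and assignments

A **problem** has a finite set $I$ of students and a finite set $S$ of schools. Student $i$ has a strict preference $\succ_i$ over the schools and being unassigned. Her *list* gives her acceptable schools from best to worst.

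School $s$ has a choice function $C_s$, with $C_s(X)\subseteq X$ for each $X\subseteq I$. All choice functions are **path independent**: $C(X\cup Y)=C(C(X)\cup Y)$. By Aizerman and Malishevski (1981), this is equivalent to the following two conditions together:

- *Substitutability:* if $i\in C(X)$ and $i\in Y\subseteq X$, then $i\in C(Y)$.
- *Consistency:* if $C(X)\subseteq Y\subseteq X$, then $C(Y)=C(X)$.

A choice function satisfies **LAD** if $Y\subseteq X$ implies $|C(Y)|\le |C(X)|$. A **single-seat** school chooses its best applicant under a strict priority order. When writing such an order, I omit students who do not list the school.

An assignment $\mu$ places each student at one school or leaves her unassigned. It *uses* the pair $(i,s)$ if $\mu(i)=s$. It is **individually rational** if every placed student lists her school and $C_s(\mu(s))=\mu(s)$ for every $s$. From now on, "assignment" means an individually rational one.

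A pair $(i,s)$ **blocks** $\mu$ if $s\succ_i\mu(i)$ and $i\in C_s(\mu(s)\cup\{i\})$. An assignment that no pair blocks is **stable**.

**Fact 1** (Roth, 1984; Blair, 1988; see also Aygün and Sönmez, 2013). *Every problem has a stable assignment that all students weakly prefer to every other stable assignment.*

### 2.2 Legal sets

An assignment $\nu$ blocks $\mu$ if $\nu$ uses a pair that blocks $\mu$.

**Definition 1.** A set $L$ of assignments is **legal** if, for every assignment $\mu$, we have $\mu\in L$ exactly when no member of $L$ blocks $\mu$.

**Fact 2** (Ehlers and Morrill, 2020). *If all choice functions are substitutable and satisfy LAD, there is exactly one legal set.*

For a set $E$ of pairs, let $\mathcal A(E)$ be the set of assignments that no pair in $E$ blocks. Let $\Gamma(E)$ be the set of pairs used by members of $\mathcal A(E)$.

**Lemma 1.** *The map $E\mapsto\mathcal A(E)$ is a bijection from the fixed points of $\Gamma$ to the legal sets.*

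Whenever a legal set exists, it has the welfare properties that motivate the concept, with or without LAD.

**Proposition 1.** *Every legal set contains all stable assignments and has a member that is best for all students. No assignment Pareto dominates that member for the students.*

What depends on LAD is existence and uniqueness.

## 3 Necessity of the law of aggregate demand

### 3.1 Example

Return to the market of the Introduction. Let $C_h(X)=\{a\}$ if $a\in X$, and $C_h(X)=X\cap\{b,c\}$ otherwise. This function is path independent. The lists are

$$a: s_1,s_2,h\qquad b: h,s_1\qquad c: h,s_2\qquad d: s_1,s_2\qquad e: s_2,s_1,$$

and the priorities are

$$s_1: b,e,d,a\qquad\qquad s_2: c,d,e,a.$$

The assignment $\sigma$ that uses $(a,h)$, $(b,s_1)$ and $(c,s_2)$ is stable, so it belongs to every legal set. Consider the pairs

$$f_0=(d,s_1),\quad f_1=(e,s_1),\quad f_2=(e,s_2),\quad f_3=(d,s_2),$$

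with indices taken modulo 4.

Suppose an assignment uses $f_r$ and is not blocked by $\sigma$. The student who held that seat under $\sigma$ must be at $h$. Then $a$ is not at $h$, so she must hold the other single seat, whose former holder must also be at $h$. Hence there is just one such assignment, which we call $\mu_r$. It Pareto dominates $\sigma$, and its blocking pairs are exactly $f_{r+1}$ and $f_{r+2}$. A fixed point $E$ of $\Gamma$ must therefore satisfy

$$f_r\in E\iff f_{r+1}\notin E\ \text{ and }\ f_{r+2}\notin E. \tag{1}$$

This system has no solution. It forces some $f_r$ to be in $E$. Then $f_{r+1},f_{r+2}\notin E$, and (1) at $r+3$ gives $f_{r+3}\notin E$. Now (1) at $r+1$ gives $f_{r+1}\in E$, a contradiction. So the problem has no legal set.

If instead $d$ lists only $s_1$ and $e$ lists only $s_2$, then both $\{\sigma,\mu_0\}$ and $\{\sigma,\mu_2\}$ are legal. Legality then fails to single out an efficient assignment.

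### 3.2 The characterization

Fix a choice function $C$ on $I$. A **$C$-problem** is a problem with student set $I$ in which one school has choice function $C$ and all others are single-seat.

**Theorem 1.** *For a path-independent choice function $C$, the following are equivalent:*

1. *$C$ satisfies LAD.*
2. *Every $C$-problem has at least one legal set.*
3. *Every $C$-problem has at most one legal set.*

*If $C$ violates LAD, statements 2 and 3 already fail with three single-seat schools.*

The first step of the proof is to find the school of the example inside every violation.

**Lemma 2.** *If $C$ is path independent and violates LAD, there are a set $Z$ and distinct students $a,b,c\notin Z$ such that, for every $T\subseteq Z\cup\{a,b,c\}$:*

- *(P1) $T\cap(Z\cup\{a\})\subseteq C(T)$;*
- *(P2) if $a\notin T$, then $C(T)=T$;*
- *(P3) if $Z\cup\{a\}\subseteq T$, then $C(T)=Z\cup\{a\}$.*

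The example needs two further students, whom $I$ may not contain. The constructions below avoid them by letting $b$ and $c$ be the competitors.

## 4 Problems in stages

### 4.1 Decomposition

A problem is **staged** if its schools are partitioned into stages $S_1,\dots,S_m$ so that every list puts schools of earlier stages before schools of later ones.

The students who reach a stage depend on the placements made before it. We therefore study stage $j$ relative to a nonempty family $\mathcal P$ of applicant sets. A **state** $(P,\mu)$ consists of a set $P\in\mathcal P$ and an assignment $\mu$ of the *local problem* with students $P$ and schools $S_j$.

Let $E$ be a set of pairs whose schools are in $S_j$.

- $E$ **admits** $(P,\mu)$ if no $(i,s)\in E$ with $i\in P$ blocks $\mu$ in the local problem.
- $E$ is a **solution** for $\mathcal P$ if it is exactly the set of pairs used in the states it admits.
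- The **residual family** of $E$ consists of the sets of applicants left unplaced in the states it admits.

**Lemma 3.** *The legal sets of a staged problem are in bijection with the sequences $(E_1,\dots,E_m)$ in which $E_j$ is a solution of stage $j$ for $\mathcal P_j$. Here $\mathcal P_1=\{I\}$, and $\mathcal P_{j+1}$ is the residual family of $E_j$.*

A pair used with one applicant set can block with another. A stage therefore responds to everything that can happen before it, and not only to what happens in a given assignment.

Call a state stable if its assignment is stable in the local problem. Let $E^\circ$ be the set of pairs used in stable states.

**Lemma 4.** *For any stage and family $\mathcal P$:*

- *(a) Every solution contains $E^\circ$.*
- *(b) If the states admitted by $E^\circ$ use only pairs in $E^\circ$, then $E^\circ$ is the unique solution.*
- *(c) A stage with one school has a unique solution. It admits exactly the states in which the school receives its choice from the applicants who list it.*

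### 4.2 Four stages

Fix a path-independent $C$ that violates LAD. A **copy** of $C$ is a school that applies $C$ to a relabelled set of students and rejects everyone else.

A stage has its *own* students, who list no earlier school, and possibly *inputs*, who do. An input is **on** if she belongs to the applicant set. Some students are designated as *outputs*, and an output is on if she is still unplaced after the stage.

Each stage in the table contains a copy $h$ of $C$, with own students $Z,a,b,c$ as in Lemma 2. Members of $Z$ list only $h$, and $a$ has the list $u,h$. The remaining students of the copy list nothing. All schools other than $h$ are single-seat.

| Stage | Other own students | Inputs | Priorities | Outputs |
|---|---|---|---|---|
| Switch | $b:h,u$; $c:h$ | none | $u:b,a$ | $c$ |
| Fork | $b:h,w_1,u$; $c:h,w_2,u$; $o_1:w_1$; $o_2:w_2$ | none | $u:b,c,a$; $w_1:b,o_1$; $w_2:c,o_2$ | $o_1,o_2$ |
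| Inverter | $b:h,v$; $c:h$; $t:v,w,u$ | $i:v$; $k:w$ | $u:t,a$; $v:i,b,t$; $w:k,t$ | $c$ |
| Trap | $b:h,w_1,w_2,u$; $c:h,w_2,w_1,u$ | $i:u$; $k_1:w_1$; $k_2:w_2$ | $u:i,b,c,a$; $w_1:k_1,c,b$; $w_2:k_2,b,c$ | none |

In the last two stages, $i$ is the **signal** and the other inputs form the **mask**. A family $\mathcal P$ is **regular** if:

- in each $P\in\mathcal P$, the mask inputs are all on or all off;
- some $P\in\mathcal P$ has the signal and the mask off;
- some $P\in\mathcal P$ has the signal off and the mask on.

The signal is **visible** if some $P\in\mathcal P$ has the signal on and the mask off.

**Proposition 2.**

- *(a) The switch has a unique solution. For each $P$, it admits one state with $c$ off and one with $c$ on.*
- *(b) The fork has exactly two solutions. For each $P$, solution $r\in\{1,2\}$ admits exactly two states: one with both outputs off, and one with only $o_r$ on. There are still two solutions if $o_1,o_2$ are deleted.*
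- *(c) For regular $\mathcal P$, the inverter has a unique solution. It admits a state with $c$ on and the mask off if and only if the signal is not visible. For each $P$ with the signal off, it admits a state with $c$ off.*
- *(d) For regular $\mathcal P$, the trap has one solution if the signal is visible, and none otherwise. It has no solution if its inputs are deleted.*

The fork and the trap give Theorem 1. The switch and the fork differ in where their alternatives lie. Both positions of a switch occur within one legal set, whereas the two branches of a fork belong to different legal sets. This difference produces the two quantifiers in the next result.

## 5 The complexity of existence

Fix a path-independent choice function $C$. In the decision problem $\mathrm{LEGAL}(C)$, we are given a problem whose schools are single-seat or copies of $C$, and asked whether it has a legal set.

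**Theorem 2.** *If $C$ satisfies LAD, every instance of $\mathrm{LEGAL}(C)$ has a legal set. Otherwise, $\mathrm{LEGAL}(C)$ is $\Sigma_2^p$-complete.*

The reduction starts from a statement $\exists x\,\forall y\,\neg\psi(x,y)$. Forks choose $x$, and switches range over $y$. A circuit of one-school stages turns on a signal when $\psi$ is satisfied, and turns on a mask when the switches are inconsistent. The inverter detects that the signal is never visible, and the trap destroys existence in every other case.

Merging the copies shows that one irregular school is enough.

**Corollary 1.** *Deciding whether a legal set exists is $\Sigma_2^p$-complete even if all schools but one are single-seat, the remaining path-independent choice function being given by a circuit.*

## 6 Conclusion

Within the path-independent choice functions, the domain of Ehlers and Morrill's theorem cannot be enlarged. Any addition to it costs both existence and uniqueness, and makes existence intractable to decide.

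Two questions remain. The first is the complexity of existence with a single copy of a fixed choice function. The second is what should replace legality when LAD fails. The supercore of Roth (1976) is always well defined, but in the example of Section 3.1 it contains only the inefficient stable assignment.

## References

Aizerman, M. and Malishevski, A. (1981). General theory of best variants choice: Some aspects. *IEEE Transactions on Automatic Control*, 26:1030–1040.

Aygün, O. and Sönmez, T. (2013). Matching with contracts: Comment. *American Economic Review*, 103:2050–2051.

Blair, C. (1988). The lattice structure of the set of stable matchings with multiple partners. *Mathematics of Operations Research*, 13:619–628.

Ehlers, L. (2007). Von Neumann–Morgenstern stable sets in matching problems. *Journal of Economic Theory*, 134:537–547.

Ehlers, L. and Morrill, T. (2020). (Il)legal assignments in school choice. *Review of Economic Studies*, 87:1837–1875.

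Eiter, T. and Gottlob, G. (1995). On the computational cost of disjunctive logic programming: Propositional case. *Annals of Mathematics and Artificial Intelligence*, 15:289–323.

En, C. and Faenza, Y. (2025). Non-distributive lattices, stable matchings, and linear optimization. *Proceedings of IPCO*.

Faenza, Y., Stein, C. and Wan, J. (2022). Von Neumann–Morgenstern stability and internal closedness in matching theory. arXiv preprint.

Faenza, Y. and Zhang, X. (2022). Legal assignments and fast EADAM with consent via classical theory of stable matchings. *Operations Research*, 70.

Hatfield, J. W. and Milgrom, P. R. (2005). Matching with contracts. *American Economic Review*, 95:913–935.

Kesten, O. (2010). School choice with consent. *Quarterly Journal of Economics*, 125:1297–1348.

Mayr, E. W. and Subramanian, A. (1992). The complexity of circuit value and network stability. *Journal of Computer and System Sciences*, 44:302–323.

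Roth, A. E. (1976). Subsolutions and the supercore of cooperative games. *Mathematics of Operations Research*, 1:43–49.

Roth, A. E. (1984). Stability and polarization of interests in job matching. *Econometrica*, 52:47–57.

Stockmeyer, L. J. (1976). The polynomial-time hierarchy. *Theoretical Computer Science*, 3:1–22.

von Neumann, J. and Morgenstern, O. (1944). *Theory of Games and Economic Behavior*. Princeton University Press.

Wako, J. (2010). A polynomial-time algorithm to find von Neumann–Morgenstern stable matchings in marriage games. *Algorithmica*, 58:188–220.

# Appendix

## A Proofs of Lemma 1 and Proposition 1

**Lemma 1.** Let $E(L)$ be the set of pairs used in $L$. By definition, $L$ is legal if and only if $L=\mathcal A(E(L))$, and in that case $\Gamma(E(L))=E(L)$. Conversely, if $\Gamma(E)=E$, then $L=\mathcal A(E)$ satisfies $E(L)=E$. So $L$ is legal and determines $E$. ∎

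**Proposition 1.** Let $L=\mathcal A(E)$ with $\Gamma(E)=E$. Stable assignments are unblocked, so they lie in $L$.

Delete from each student $i$'s list every school $s$ with $(i,s)\notin E$. The stable assignments of the reduced problem are the members of $\mathcal A(E)$ that use only pairs in $E$, which is all of $L$. By Fact 1, $L$ has a student-optimal member $\mu$.

Thus $\mu(i)\succeq_i s$ whenever $(i,s)\in E$. If all students weakly prefer $\nu$ to $\mu$, no pair in $E$ blocks $\nu$. Then $\nu\in L$, and so $\nu=\mu$. ∎

## B Proof of Lemma 2

Adding students one at a time to a set that witnesses the violation, we find $X$ and $a\notin X$ with $|C(X\cup\{a\})|<|C(X)|$. Let $Y=C(X)$. Path independence gives $C(Y)=Y$ and $C(Y\cup\{a\})=C(X\cup\{a\})$.

The last set contains $a$, since otherwise consistency would make it equal to $Y$. It therefore equals $Z\cup\{a\}$ for some $Z\subseteq Y$ with $|Z|\le|Y|-2$. Choose distinct $b,c\in Y\setminus Z$.

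Substitutability applied to $Y\cup\{a\}$ gives (P1), and applied to $Y$ gives (P2). Consistency applied to $Y\cup\{a\}$ gives (P3). ∎

## C Proofs of Lemmas 3 and 4

**Lemma 3.** For an assignment $\mu$, let $\mu_j$ be its restriction to $S_j$, and let $P_j$ be the set of students not placed before stage $j$. This identifies assignments with sequences of local assignments in which $P_1=I$ and $P_{j+1}$ is the part of $P_j$ left unplaced by $\mu_j$.

Suppose $i$ lists $s\in S_j$. If $i\notin P_j$, she prefers her own school to $s$. If $i\in P_{j+1}$, she prefers $s$ to her outcome both in $\mu$ and in $\mu_j$. Otherwise her two outcomes coincide. Hence $(i,s)$ blocks $\mu$ if and only if $i\in P_j$ and $(i,s)$ blocks $\mu_j$ locally.

Take any set $E$ of pairs. Split it by stage into $E_1,\dots,E_m$, and define the families $\mathcal P_j$ as in the statement. Then $\mu\in\mathcal A(E)$ if and only if $E_j$ admits $(P_j,\mu_j)$ for every $j$.

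By induction on $j$, every state admitted at stage $j$ ends some admitted sequence for stages $1,\dots,j$. Such a sequence extends to a member of $\mathcal A(E)$: at each later stage, take a stable local assignment, which exists by Fact 1. So the pairs of $\Gamma(E)$ at stage $j$ are exactly those used in states admitted by $E_j$. Hence $\Gamma(E)=E$ if and only if each $E_j$ is a solution, and Lemma 1 completes the proof. ∎

**Lemma 4.** Every set of pairs admits the stable states, which gives (a).

Under the hypothesis of (b), $E^\circ$ is a solution. Any solution $E$ contains $E^\circ$, so it admits only states that $E^\circ$ admits. Thus $E\subseteq E^\circ$.

For (c), fix $P$, and let $Q$ be the set of its members who list the school $s$. By consistency, assigning $C_s(Q)$ to $s$ is individually rational and stable. Let $T\subseteq Q$ be any other set with $C_s(T)=T$. If $T$ contained $C_s(Q)$, consistency would give $T=C_s(Q)$. So there is some $i\in C_s(Q)\setminus T$. The pair $(i,s)$ lies in $E^\circ$, and it blocks the assignment $T$ by substitutability. Now apply (b). ∎

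## D Proof of Proposition 2

Three observations apply to all four stages.

First, there is an applicant set with no input on. For any such set, the **rest state** gives every own student her first choice. It is individually rational by (P2), and it is stable. Its pairs, the *rest pairs*, therefore belong to every solution.

Second, consider a state that no rest pair blocks. By (P1), all members of $Z$ are at $h$.

- If $a$ is not at $h$, then (P2) forces $\mu(h)=Z\cup\{b,c\}$. Call the state **closed**.
- If $a$ is at $h$, then (P3) and individual rationality give $\mu(h)=Z\cup\{a\}$. Since $(a,u)$ does not block, $u$ holds another student. Call the state **open**.

No pair involving $a$ or $h$ blocks an open state, by (P3) and because $a$ ranks last at $u$.

Third, an input has top priority at the only school she lists in the stage. When she is on, she is placed there in every stable state, and hence in every state admitted by $E^\circ$.

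**(a) The switch.** A closed state admitted by $E^\circ$ has $a$ at $u$, so it is the rest state. An open state has $b$ at $u$ and $c$ unplaced. Both are stable, and Lemma 4(b) applies.

**(b) The fork.** Consider the states that no rest pair blocks. The only closed one is the rest state. In an open one, $u$ holds $b$ or $c$, and each $o_r$ is at $w_r$ unless displaced. There are thus four open states:

- $\beta$, with $b$ at $w_1$ and $c$ at $u$;
- $\gamma$, with $c$ at $w_2$ and $b$ at $u$;
- two states with one of $b,c$ at $u$ and the other unplaced.

The pair $(b,w_1)$ is used only in $\beta$, and it blocks the other three open states. The pair $(c,w_2)$ is used only in $\gamma$, and it also blocks the other three. Neither $\beta$ nor $\gamma$ has any further blocking pair.

A solution therefore contains exactly one of these two pairs. It admits precisely the rest state and $\beta$, or precisely the rest state and $\gamma$. In both cases, the pairs used in the two states do form a solution. Only $o_1$ is on in $\beta$, and only $o_2$ is on in $\gamma$. The argument is unchanged if $o_1,o_2$ are deleted.

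**(c) The inverter.** If the signal is off, giving every applicant her first choice in the stage is stable and leaves $c$ off. This proves the last claim of (c).

If the signal is off and the mask is on, the open state with $b$ at $v$, $k$ at $w$ and $t$ at $u$ is also stable. By regularity and the third observation, $E^\circ$ contains every pair that a state can use, except possibly $(t,w)$.

Suppose a state admitted by $E^\circ$ uses $(t,w)$. Then the mask is off. Since $t$ is not at $u$, the state is closed, so $b$ is at $h$. Since $(t,v)$ does not block, $v$ holds $i$. Thus the signal is visible.

Conversely, suppose the signal is visible. For an applicant set witnessing this, the closed state with $i$ at $v$, $t$ at $w$ and $a$ at $u$ is stable. It follows that $(t,w)\in E^\circ$ if and only if the signal is visible. By Lemma 4(b), $E^\circ$ is the unique solution.

An admitted state with $c$ on and the mask off must be open, with $t$ at $u$ and $w$ empty. It is blocked by $(t,w)$, so no such state is admitted when the signal is visible. If the signal is not visible, take an applicant set with both inputs off. The open state with $b$ at $v$ and $t$ at $u$ is blocked only by $(t,w)$, so it is admitted.

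**(d) The trap.** Define the *cross pairs*

$$f_0=(b,w_1),\quad f_1=(c,w_1),\quad f_2=(c,w_2),\quad f_3=(b,w_2).$$

Suppose the signal is not visible, or the inputs are deleted, and let $E$ be a solution. An admitted state that uses $f_r$ has the mask off, and hence the signal off. It is open, so the other one of $b,c$ is at $u$. This determines its assignment, which is available whenever no input is on. Reading off the lists and priorities, its blocking pairs are exactly $f_{r+1}$ and $f_{r+2}$. So $E$ satisfies (1), which is impossible.

Now suppose the signal is visible. With the signal on and the mask off, consider the two open states that place $i$ at $u$ and $b,c$ at $w_1,w_2$ in either order. Both are stable, so $E^\circ$ contains all cross pairs. With the signal off and the mask on, the open state with $k_1,k_2$ at $w_1,w_2$ and $b$ at $u$ is stable. Thus $E^\circ$ contains every pair that a state can use, except possibly $(c,u)$.

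Suppose a state admitted by $E^\circ$ uses $(c,u)$. It is open. Since $(c,w_1)$ does not block, $w_1$ holds $k_1$. So the mask is on, and $w_2$ holds $k_2$. Then $b$ is unplaced and $(b,u)$ blocks, a contradiction. Lemma 4(b) gives a unique solution. ∎

## E Proof of Theorem 1

Single-seat schools are substitutable and satisfy LAD. By Fact 2, statement 1 implies statements 2 and 3.

Suppose $C$ violates LAD. Take $Z,a,b,c$ from Lemma 2, and let all other students list nothing. The trap without its inputs and the fork without its outputs are then $C$-problems with single-seat schools $u,w_1,w_2$. Regard each as a problem with one stage. By Lemma 3 and Proposition 2, the first has no legal set and the second has two. ∎

## F Proofs of Theorem 2 and Corollary 1

If $C$ satisfies LAD, so do its copies, and Fact 2 applies. Assume from now on that $C$ violates LAD.

**Membership.** By Lemma 1, a legal set exists if and only if there are a set $E$ of pairs and, for each $f\in E$, a member of $\mathcal A(E)$ using $f$, such that every member of $\mathcal A(E)$ uses only pairs in $E$. Membership in $\mathcal A(E)$ can be tested in polynomial time, so this is a $\Sigma_2^p$ condition.

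**Gates.** By Lemma 4(c), each of the following one-school stages has a unique solution and behaves as stated for every applicant set.

- *OR.* The inputs list a new single-seat school. A new student lists it first and has the lowest priority. She is the output, and she is on exactly when some input is on.
- *AND.* Two inputs list a new single-seat school. The one with lower priority is the output. She is still unplaced after this stage exactly when both inputs were on.
- *COPY.* Pass the input through a one-input OR gate. Its output plays the role of $a$ at a new copy of $C$, which forms the next stage. New students $Z,b,c$ list that school first. By (P2) and (P3), the outputs $b$ and $c$ are on exactly when the input was.

To connect an output to a later stage, append that stage's input schools to her list. Each output is connected at most once, with COPY gates supplying further uses. In this way any monotone circuit is simulated by a staged problem of polynomial size.

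**The reduction.** Deciding whether $\exists x\,\forall y\,\neg\psi(x,y)$, for $\psi$ in 3-CNF, is $\Sigma_2^p$-complete (Stockmeyer, 1976). We may assume that $\psi$ has a clause and that some variable $y_0$ does not occur in it. Build the following stages in order.

1. For each variable $x_j$, a fork whose outputs represent $x_j$ and $\neg x_j$.
2. For each variable $y_j$, two switches whose outputs represent $y_j$ and $\neg y_j$.
3. Gates computing a signal, which is on when every clause of $\psi$ has a literal that is on. They also compute three copies of a mask, which is on when both literals of some $y_j$ are on.
4. An inverter that receives the signal and one copy of the mask.
5. A trap whose signal is the inverter's output and whose mask is the other two copies.

The problem is staged and has polynomial size. We count its legal sets using Lemma 3.

By Proposition 2(b), choosing a solution for every fork amounts to choosing a truth assignment $x^*$. The switches and gates then have unique solutions. The literal patterns that reach the gates are exactly those made of a subset of the literals true under $x^*$ and an arbitrary set of $y$-literals.

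The inverter's family is regular. With no literal on, the signal and mask are off. With only $y_0$ and $\neg y_0$ on, the signal is off and the mask is on.

The inverter's signal is visible if and only if $\psi(x^*,y)$ holds for some $y$. Given such a $y$, turn on exactly the true literals. Conversely, a pattern with the signal on and the mask off is a consistent set of literals that meets every clause. It therefore extends to a satisfying assignment $(x^*,y)$.

By Proposition 2(c), the inverter has a unique solution. For the two patterns used to establish regularity, it admits states with its output off. The three copies of the mask always agree, so the trap's family is regular too. Again by Proposition 2(c), the trap's signal is visible exactly when the inverter's signal is not.

By Proposition 2(d), the trap has one solution if $\neg\psi(x^*,y)$ holds for all $y$, and none otherwise. The number of legal sets thus equals the number of $x^*$ with $\forall y\,\neg\psi(x^*,y)$. This proves Theorem 2. ∎

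**Corollary 1.** Membership follows as above. For hardness, use the reduction with any fixed path-independent $C$ that violates LAD. The copies of $C$ act on disjoint sets of students, and each student lists at most one copy.

Replace them by a single school that chooses the union of their choices. Its choice function is path independent and has a circuit of polynomial size. Assignments and blocking pairs correspond one-to-one before and after this replacement, and hence so do legal sets. ∎
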